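\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\newcommand{\bd}{\aleph_0\text{-bd}}
\newcommand{\lbd}{\leq\aleph_0\text{-bd}}
\newcommand{\tbd}{\leq\tau\text{-bd}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The possible values of the first omitting cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garti and Hayut used I1 to force the first omitting cardinal $\alpha_M(\lambda)$
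of a Magidor cardinal $\lambda$ to be the successor of a supercompact cardinal,
or of a singular cardinal of uncountable cofinality.
We show that there are Magidor cardinals below the first $2$-huge cardinal, and
we obtain both theorems from one hyperhuge cardinal.
From the same hypothesis, $\alpha_M$ can be $\aleph_{\beta+1}$ for any prescribed
$\beta>0$ below it with $\cf(\beta)\neq\omega$.
If $V_\lambda\models\ZFC$ then $\alpha_M$ must have this form, so the conjecture
of Garti and Hayut holds at every rank-into-rank cardinal.
Without this assumption $\alpha_M$ can be weakly inaccessible, but it is never
strongly inaccessible.
\end{abstract}

\maketitle

\section{Introduction}

Let $[\lambda]^{\bd}$ denote the collection of countably infinite sets which are
bounded in $\lambda$. The relation $\lambda\rightarrow[\lambda]^{\bd}_\alpha$ says
that each coloring $c:[\lambda]^{\bd}\rightarrow\alpha$ misses a color on
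$[A]^{\bd}$ for some $A\in[\lambda]^\lambda$. Garti and Hayut \cite{GH1} call
$\lambda$ a \emph{Magidor cardinal} when this holds for $\alpha=\lambda$. Such a
$\lambda$ is an uncountable cardinal of countable cofinality, and the relation holds
already for some $\alpha<\lambda$. The least such $\alpha$ is \emph{the first
omitting cardinal}, written $\alpha_M(\lambda)$ or $\alpha_M$. Its analogue for
colorings of finite sets is written $\alpha_J$.

The known Magidor cardinals in ZFC come from rank-into-rank embeddings. Magidor
observed that I1 cardinals have the property, and Shioya \cite{Sh} extended this to
I2. Garti, Hayut and Shelah \cite{GHS} left open whether the first Magidor cardinal
must lie below I2.

The values of $\alpha_M$ are the subject of \cite{GH2}, whose statements we cite by
their arXiv numbers. Starting from I1, Garti and Hayut force $\alpha_M=\mu^+$ with
$\mu$ supercompact (Theorem 2.12), and with $\mu$ singular of uncountable cofinality
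(Theorem 3.7). They also obtain $\alpha_M=\aleph_{\beta+1}$ for successor $\beta$
(Claim 2.10). They prove that $\alpha_M$ is a successor cardinal when
$[\alpha_M,2^{\alpha_M}]$ contains no Magidor cardinal (Theorem 2.2), and ask whether
it can ever be a limit cardinal (Question 2.13). Finally, they conjecture that
$\theta<\alpha_M$ implies $\theta^{\aleph_0}<\alpha_M$ (Conjecture 3.1).

We improve these results in three directions. The first is the hypothesis.
A hyperhuge cardinal is a limit of Magidor cardinals (Theorem \ref{thm:exist}).
Consequently the first Magidor cardinal is smaller than the first $2$-huge cardinal,
which answers the question from \cite{GHS}, and every I3 cardinal is Magidor.
Both main theorems of \cite{GH2} follow from one hyperhuge cardinal
(Theorems \ref{thm:sc} and \ref{thm:values}).

The second is the range of values, which we determine when $V_\lambda\models\ZFC$.
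If $\kappa$ is hyperhuge, $0<\beta<\kappa$ and $\cf(\beta)\neq\omega$, then one can
force a Magidor cardinal $\lambda$ with $V_\lambda\models\ZFC$ and
$\alpha_M=\aleph_{\beta+1}$ (Theorem \ref{thm:values}). For example, $\alpha_M$ can
be $\aleph_{\omega_1+1}$. Conversely, if $\lambda$ is Magidor and
$V_\lambda\models\ZFC$, then $\alpha_M=\sigma^+$ for some
$\sigma=\sigma^{\aleph_0}$ (Theorem \ref{thm:worldly}). This proves the conjecture
for all I3 cardinals, and hence in the models of the two main theorems of
\cite{GH2}. We do not settle the conjecture when $V_\lambda\not\models\ZFC$.

The third concerns limit cardinals. It is consistent that $\alpha_M$ is weakly
inaccessible (Theorem \ref{thm:limit}), so Question 2.13 of \cite{GH2} has a positive
answer. On the other hand, ZFC proves that $\alpha_M$ is not strongly inaccessible
(Theorem \ref{thm:notinacc}).

A recent preprint of Garti \cite{G} deals with the passage from one omitted color to
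many, for every number of colors in $[\alpha_M,\lambda)$. We do not use it, and we
claim no priority for the part of Theorem \ref{thm:worldly} which concerns this
passage. The main point of that theorem is the equality $\sigma^{\aleph_0}=\sigma$.

We use the following notation. The relation
$\gamma\rightarrow[\rho]^{\leq\tau}_{\theta,\leq\sigma}$ says that every
$c:[\gamma]^{\leq\tau}\rightarrow\theta$ takes at most $\sigma$ values on
$[x]^{\leq\tau}$ for some $x\in[\gamma]^\rho$. It persists when $\gamma$ or $\sigma$
is increased, and when $\rho$ or $\theta$ is decreased. The versions with
${<}\sigma$, and with bounded sets, are defined in the same way. For infinite
cardinals $\tau,\sigma<\lambda$ we write
\[
R_\lambda(\tau,\sigma)\quad\text{for}\quad
\text{``$\lambda\rightarrow[\lambda]^{\tbd}_{\theta,\leq\sigma}$ for every $\theta<\lambda$''.}
\]
If $\lambda$ is a limit cardinal then $R_\lambda(\tau,\sigma)$ implies that $\lambda$
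is Magidor and $\alpha_M\leq\sigma^+$. A forcing notion is $\mu$-complete if every
chain of length less than $\mu$ has a common extension.

Following Usuba \cite{U}, $\kappa$ is \emph{hyperhuge} if for every cardinal
$\rho>\kappa$ there is an elementary $\jmath:V\rightarrow M$ with
$\crit(\jmath)=\kappa$, $\jmath(\kappa)>\rho$ and
${}^{\jmath(\rho)}M\subseteq M$. Such a $\kappa$ is extendible, so it is supercompact
and a limit of supercompact cardinals. A limit ordinal $\lambda$ is I3 if there is a
non-trivial elementary $\jmath:V_\lambda\rightarrow V_\lambda$. In this case
$V_\lambda\models\ZFC$. Our reference for large cardinals is \cite{K}.

We quote the following from Claim 1.3 and the proof of Proposition 1.10 in
\cite{GH1}.

\begin{fact}
\label{fact} Let $\lambda$ be Magidor.
\begin{enumerate}
\item[$(a)$] $\alpha_M$ is regular, $2^{\aleph_0}<\alpha_M$ and $\alpha_J\leq\alpha_M$.
\item[$(b)$] If $\nu\in[\alpha_M,\lambda)$ is regular, then every $\aleph_1$-complete
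$\nu$-cc forcing notion forces that $\lambda$ is Magidor and $\alpha_M\leq\nu$.
\end{enumerate}
\end{fact}

The next two lemmas put the argument of \cite[Theorem 1.8]{GH1} in the form that we
need. Call $B\subseteq\lambda$ \emph{long} if it is bounded in $\lambda$ and its order
type has uncountable cofinality. When $\lambda$ is an uncountable limit cardinal and
$A\in[\lambda]^\lambda$, each bounded subset of $A$ lies in a long subset of $A$.

\begin{lemma}
\label{lem:code} Let $d$ be defined on the pairs $(i,\bar s)$ where $i<\omega_1$ and
$\bar s=\langle s_n:n<\omega\rangle$ is a sequence of countable sets whose union is
bounded in $\lambda$. There is a function $c$ from $[\lambda]^{\bd}$ into the range of
$d$ such that $d(i,\bar s)\in c''[B]^{\aleph_0}$ whenever $B$ is long, $i<\omega_1$ and
$\bigcup_n s_n\subseteq B$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(i,\bar a)$ where $i<\omega_1$ and $\bar a$ is an
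$\omega$-sequence of countable subsets of $\omega_1$. Then $|Z|=2^{\aleph_0}$. Fix a
function $r$ from the subsets of $\lambda$ of order type $\omega$ into $Z$, such that
each of these sets has subsets of every value \cite[Lemma 1.1]{GH1}. (One can
diagonalize inside each member of a maximal almost disjoint family.)

Suppose that $y=\{y_\xi:\xi<\delta+\omega\}$ in increasing order, $\delta$ is a limit
ordinal and $r(\{y_{\delta+k}:k<\omega\})=(i,\bar a)$. Let $c(y)=d(i,\bar s)$, where
$s_n=\{y_\xi:\xi\in a_n\cap\delta\}$. On other sets let $c$ take a fixed value of $d$.

Given $B,i,\bar s$, choose a countable $y'\subseteq B$ of limit order type which
contains every $s_n$. Let $a_n$ be the set of positions of the elements of $s_n$ in
$y'$. Choose $z\subseteq B$ above $y'$, of order type $\omega$, with
$r(z)=(i,\bar a)$. Then $c(y'\cup z)=d(i,\bar s)$.
\end{proof}

\begin{lemma}
\label{lem:bounded} Assume that $\lambda$ is Magidor, $\theta^{\aleph_0}\geq\alpha_M$,
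and $f_i:[\lambda]^{\lbd}\rightarrow\theta$ for $i<\omega_1$. There is
$A\in[\lambda]^\lambda$ such that
$|\bigcup_i f_i''[B]^{\leq\aleph_0}|<\theta$ for every bounded $B\subseteq A$.
If $\cf(\theta)>\omega$ then also $|\bigcup_i f_i''[A]^{\lbd}|<\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:code} there is $f:[\lambda]^{\bd}\rightarrow\theta$ with
$\bigcup_i f_i''[B]^{\leq\aleph_0}\subseteq f''[B]^{\aleph_0}$ for every long $B$.
Let $f$ be $0$ on finite sets. By Erd\H{o}s and Hajnal \cite{EH}, there is
$g:{}^\omega\theta\rightarrow\theta$ which maps ${}^\omega Y$ onto $\theta$ for every
$Y\in[\theta]^\theta$. Split an $\omega$-sequence into $\omega$ many
$\omega$-sequences, apply $g$ to each, and then apply a surjection of
${}^\omega\theta$ onto $\alpha_M$. This defines a function $h$ which maps
${}^\omega Y$ onto $\alpha_M$ for every $Y\in[\theta]^\theta$.

Apply Lemma \ref{lem:code} to $d(i,\bar s)=h(\langle f(s_n):n<\omega\rangle)$, and
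choose $A\in[\lambda]^\lambda$ on which the resulting coloring $c$ misses a member of
$\alpha_M$. If $B\subseteq A$ were long and $|f''[B]^{\aleph_0}|=\theta$, then $c$
would take every value on $[B]^{\aleph_0}$. This proves the first assertion. The
second follows since $\cf(\lambda)=\omega$.
\end{proof}

\section{Magidor cardinals below rank-into-rank}

The aim of this section is to produce Magidor cardinals without an embedding that
fixes $\lambda$. Hugeness gives bounded sets on which few colors appear. Strong
compactness converts these sets into small families of ultrafilters, and the
ultrafilters allow us to combine infinitely many of the sets.

Let $P(\tau,\sigma)$ be the statement that for all cardinals $\rho,\theta$ there is
$\gamma$ with $\gamma\rightarrow[\rho]^{\leq\tau}_{\theta,\leq\sigma}$. The first
lemma is a variant of the usual derivation of Chang's conjecture from a huge
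embedding.

\begin{lemma}
\label{lem:local} If $\kappa$ is hyperhuge and $\aleph_0\leq\tau<\kappa$, then
$P(\tau,\sigma)$ holds for some $\sigma\in[\tau,\kappa)$.
\end{lemma}

\begin{proof}
Otherwise $P(\tau,\sigma)$ fails for every cardinal $\sigma<\kappa$. By monotonicity a
single pair $\rho,\theta$ witnesses all these failures, and we may assume that
$\rho\geq\theta^\kappa>\kappa$. Choose $\jmath:V\rightarrow M$ as in the definition of
hyperhugeness for $\rho$, and let $\gamma=\jmath(\rho)$. For each cardinal
$\sigma<\kappa$ choose $c_\sigma:[\gamma]^{\leq\tau}\rightarrow\theta$ which takes more
than $\sigma$ values on $[x]^{\leq\tau}$ for every $x\in[\gamma]^\rho$. Let
$c(s)=\langle c_\sigma(s):\sigma<\kappa\rangle$. The range $Z$ of $c$ has size at most
$\rho$.

The set $y=\jmath''\gamma$ belongs to $M$ and has size $\jmath(\rho)$ there. Since
$\tau<\kappa$, every member of $[y]^{\leq\tau}$ is $\jmath(s)$ for some
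$s\in[\gamma]^{\leq\tau}$. Hence $\jmath(c)$ maps $[y]^{\leq\tau}$ into $\jmath''Z$,
which belongs to $M$ and has size at most $\rho<\jmath(\kappa)$ there. By elementarity
there are $x\in[\gamma]^\rho$ and $\sigma<\kappa$ such that $c$ takes at most $\sigma$
values on $[x]^{\leq\tau}$. This contradicts the choice of $c_\sigma$.
\end{proof}

\begin{definition}
\label{def:family} Let $\Omega$ be inaccessible and let $\tau,\sigma,\rho<\Omega$ be
infinite cardinals. A \emph{$(\tau,\sigma,\rho)$-family on $\Omega$} is a non-empty set
$\mathcal U$ of at most $\sigma$ many $\Omega$-complete ultrafilters over
$[\Omega]^{\leq\tau}$, possibly principal, with the following property. For every
$X\in\bigcap\mathcal U$ there is $x\in[\Omega\setminus\rho]^\rho$ such that
$[x]^{\leq\tau}\subseteq X$.
\end{definition}

\begin{lemma}
\label{lem:family} Assume $P(\tau,\sigma)$. If $\Omega$ is strongly compact and
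$\tau,\sigma,\rho<\Omega$, then there is a $(\tau,\sigma,\rho)$-family on $\Omega$.
\end{lemma}

\begin{proof}
Let $\theta=2^{2^\Omega}$ and choose $\gamma\geq\Omega$ with
$\gamma\rightarrow[\rho^+]^{\leq\tau}_{\theta,\leq\sigma}$. Let $\imath:V\rightarrow N$
be the ultrapower by a fine $\Omega$-complete ultrafilter over
$\mathcal P_\Omega(\gamma)$. Then $\crit(\imath)=\Omega$, $\imath(\Omega)>\gamma$ and
${}^\Omega N\subseteq N$. Each $s\in[\gamma]^{\leq\tau}$ belongs to
$\imath([\Omega]^{\leq\tau})$, so it induces an $\Omega$-complete ultrafilter
\[
U_s=\{X\subseteq[\Omega]^{\leq\tau}:s\in\imath(X)\}.
\]
The coloring $s\mapsto U_s$ has at most $\theta$ values. Hence there is
$y\in[\gamma\setminus\rho]^\rho$ for which $\mathcal U=\{U_s:s\in[y]^{\leq\tau}\}$ has
size at most $\sigma$. By closure, $y\in N$ and $|y|^N=\rho$. If
$X\in\bigcap\mathcal U$ then $[y]^{\leq\tau}\subseteq\imath(X)$. Since $\imath$ fixes
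$\rho$ and $\tau$, elementarity gives $x\in[\Omega\setminus\rho]^\rho$ with
$[x]^{\leq\tau}\subseteq X$.
\end{proof}

The next proof is modelled on Prikry's proof \cite{P} that a limit of $\omega$
measurable cardinals is Rowbottom. The families take the place of the powers of a
normal measure.

\begin{lemma}
\label{lem:glue} Let $\langle\Omega_n:n<\omega\rangle$ be an increasing sequence of
inaccessible cardinals above $\tau$ and $\sigma$, with limit $\lambda$. Assume that
there is a $(\tau,\sigma,\Omega_n)$-family $\mathcal U_n$ on $\Omega_{n+1}$ for every
$n$. Then $R_\lambda(\tau,\sigma)$ holds.
\end{lemma}

\begin{proof}
Let $c:[\lambda]^{\tbd}\rightarrow\theta$ with $\theta<\lambda$. After deleting
finitely many terms of the sequence we have $\theta<\Omega_0$. For $m\leq n$ and
$\bar U\in\prod_{m\leq k<n}\mathcal U_k$ we define
$c^m_{\bar U}:[\Omega_m]^{\leq\tau}\rightarrow\theta$, by induction on the length of
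$\bar U$. If $\bar U$ is empty, $c^m_{\bar U}$ is the restriction of $c$. Suppose that
$c^{m+1}_{\bar U}$ is defined and $U\in\mathcal U_m$. The function
\[
t\mapsto\langle c^{m+1}_{\bar U}(s\cup t):s\in[\Omega_m]^{\leq\tau}\rangle
\qquad(t\in[\Omega_{m+1}]^{\leq\tau})
\]
has at most $2^{\Omega_m}<\Omega_{m+1}$ values. So it is constant on some
$X(U,\bar U)\in U$, and we let $c^m_{U^\frown\bar U}$ be the constant value.

There are at most $\sigma$ sequences $\bar U$, so
$X(U)=\bigcap_{\bar U}X(U,\bar U)$ belongs to $U$. Therefore
$X_m=\bigcup\{X(U):U\in\mathcal U_m\}$ belongs to $\bigcap\mathcal U_m$. Choose
$x_m\subseteq\Omega_{m+1}\setminus\Omega_m$ of size $\Omega_m$ with
$[x_m]^{\leq\tau}\subseteq X_m$, and let $A=\bigcup_m x_m$. Then $|A|=\lambda$.

Let $s\in[A]^{\tbd}$, say $s\subseteq\Omega_n$. For each $m<n$ choose
$U_m\in\mathcal U_m$ with $s\cap x_m\in X(U_m)$. Then
\[
c^{m+1}_{\langle U_{m+1},\ldots,U_{n-1}\rangle}(s\cap\Omega_{m+1})
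=c^m_{\langle U_m,\ldots,U_{n-1}\rangle}(s\cap\Omega_m)
\]
for every $m<n$. It follows that
$c(s)=c^0_{\langle U_0,\ldots,U_{n-1}\rangle}(\emptyset)$. There are at most $\sigma$
values of this form.
\end{proof}

\begin{theorem}
\label{thm:exist} Let $\kappa$ be hyperhuge and $\aleph_0\leq\tau<\kappa$. There is
$\sigma\in[\tau,\kappa)$ such that $R_\lambda(\tau,\sigma)$ holds whenever
$\lambda>\sigma$ has countable cofinality and is a limit of strongly compact
cardinals. Every such $\lambda$ is Magidor. There are unboundedly many such
$\lambda<\kappa$ with $V_\lambda\prec V_\kappa$.
\end{theorem}

\begin{proof}
Take $\sigma$ from Lemma \ref{lem:local} and apply Lemmas \ref{lem:family} and
\ref{lem:glue}. For the last assertion, the limits $\lambda$ of supercompact cardinals
with $V_\lambda\prec V_\kappa$ form a club of $\kappa$, and this club has unboundedly
many points of countable cofinality.
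\end{proof}

\begin{corollary}
\label{cor:below}
\begin{enumerate}
\item[$(a)$] Every $2$-huge cardinal is a limit of Magidor cardinals.
\item[$(b)$] Every I3 cardinal is Magidor.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\jmath$ witness that $\kappa$ is $2$-huge, and let $\kappa_n=\jmath^n(\kappa)$.
We recall why $\kappa$ is hyperhuge in $V_{\kappa_1}$. For a cardinal
$\rho\in(\kappa,\kappa_1)$, the normal ultrafilter derived from $\jmath$ with the seed
$\jmath''\jmath(\rho)$ belongs to $V_{\kappa_2}$. Its ultrapower witnesses the
instance of hyperhugeness for $\rho$. Since $V_{\kappa_1}\prec V_{\kappa_2}$, there is
such an ultrafilter in $V_{\kappa_1}$. Now apply Theorem \ref{thm:exist} in
$V_{\kappa_1}$, which computes Magidority correctly. This proves $(a)$.

For $(b)$, let $\langle\kappa_n:n<\omega\rangle$ be the critical sequence of
$\jmath:V_\lambda\rightarrow V_\lambda$. It is cofinal in $\lambda$, and
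$V_{\kappa_n}\prec V_\lambda$ for every $n$. The same argument shows that $\kappa_0$ is
hyperhuge in $V_\lambda$, and by elementarity so is every $\kappa_n$. Apply Lemmas
\ref{lem:local} and \ref{lem:family} inside $V_\lambda$. We get $\sigma<\kappa_0$ and
an $(\aleph_0,\sigma,\kappa_n)$-family on each $\kappa_{n+1}$. These are such families
in $V$ too, so Lemma \ref{lem:glue} applies.
\end{proof}

\begin{question}
Can the consistency of a Magidor cardinal be obtained from a huge cardinal?
\end{question}

\section{Limit cardinals and large cardinals}

We turn to Question 2.13 of \cite{GH2}. The answer depends on whether ``limit'' is
read in the weak or in the strong sense. Both parts use the classical coloring of a
pair of functions by their first point of difference.

\begin{theorem}
\label{thm:notinacc} If $\lambda$ is Magidor then $\alpha_M$ is not a strong limit
cardinal. In particular, it is never measurable.
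\end{theorem}

\begin{proof}
Suppose that $\nu=\alpha_M$ is a strong limit. For each infinite cardinal
$\sigma<\nu$ choose $f_\sigma$ witnessing
$\lambda\nrightarrow[\lambda]^{\bd}_\sigma$. For $s,t\in[\lambda]^{\bd}$ let
$\Delta(s,t)$ be the least $\sigma$ with $f_\sigma(s)\neq f_\sigma(t)$, or $0$ if there
is none. By Lemma \ref{lem:code} there is $c:[\lambda]^{\bd}\rightarrow\nu$ such that
$\Delta(s,t)\in c''[B]^{\aleph_0}$ whenever $B$ is long and $s,t\in[B]^{\aleph_0}$.
Since $\nu$ is regular, Lemma \ref{lem:bounded} gives $A\in[\lambda]^\lambda$ and an
infinite $\gamma<\nu$ with $\Delta(s,t)<\gamma$ for all $s,t\in[A]^{\bd}$.

Thus for $s\in[A]^{\bd}$ the sequence $\langle f_\sigma(s):\sigma<\gamma\rangle$
determines all the values $f_\sigma(s)$. So each $f_\sigma$ takes at most
$2^{|\gamma|}$ values on $[A]^{\bd}$. This is false for
$\sigma=(2^{|\gamma|})^+<\nu$.
\end{proof}

\begin{lemma}
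\label{lem:tree} Let $\lambda$ be Magidor and let $\sigma<\lambda$ be regular and
uncountable. Assume that $\langle g_\xi:\xi<\lambda\rangle$ are distinct functions
from $\sigma$ to $2$, and that $|\{g_\xi\upharpoonright\gamma:\xi<\lambda\}|<\lambda$
for every $\gamma<\sigma$. Then
$\lambda\nrightarrow[\lambda]^2_{\sigma,<\sigma}$ and $\alpha_M>\sigma$.
\end{lemma}

\begin{proof}
Color $\{\xi,\zeta\}$ by the first point at which $g_\xi$ and $g_\zeta$ differ. If the
colors on $[A]^2$ are below $\gamma<\sigma$, then
$\xi\mapsto g_\xi\upharpoonright\gamma$ is injective on $A$, so $|A|<\lambda$. This
gives the negative relation. By Lemma \ref{lem:bounded} it is incompatible with
$\alpha_M\leq\sigma$.
\end{proof}

\begin{theorem}
\label{thm:limit} Let $\lambda$ be Magidor and let $\nu\in[\alpha_M,\lambda)$ be Mahlo.
There is a generic extension in which $\lambda$ is Magidor, $\nu$ is weakly
inaccessible and $\alpha_M=\alpha_J=\nu$.
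\end{theorem}

The cardinals $\lambda$ of Theorem \ref{thm:exist} are limits of Mahlo cardinals, so
the hypothesis follows from a hyperhuge cardinal.

\begin{proof}
Let $I$ be the set of inaccessible cardinals below $\nu$ which are not limits of
inaccessible cardinals. Let $\mathbb P$ be the product of $\Add(\mu^+,\lambda)$ for
$\mu\in I$, with supports bounded below every inaccessible cardinal $\leq\nu$. It is
$\aleph_1$-complete.

We check that $\mathbb P$ is $\nu$-cc. View conditions as partial functions into $2$.
Given $\langle p_\alpha:\alpha<\nu\rangle$, list the union of their domains as
$\{z_\xi:\xi<\nu\}$, and let $Z_\alpha=\{z_\xi:\xi<\alpha\}$. For club many $\alpha$,
the set $Z_\alpha$ involves only factors with $\mu<\alpha$ and contains the domain of
$p_\beta$ for all $\beta<\alpha$. If such an $\alpha$ is inaccessible then
$|p_\alpha\upharpoonright Z_\alpha|<\alpha$. By Fodor's lemma and the inaccessibility
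of $\nu$, the restriction $p_\alpha\upharpoonright Z_\alpha$ is the same for
stationarily many of these $\alpha$. The corresponding conditions are pairwise
compatible. By Fact \ref{fact}$(b)$, $\lambda$ remains Magidor and $\alpha_M\leq\nu$ in
the extension.

Fix $\mu\in I$. Since $I\cap\mu$ is bounded in $\mu$, the product of the factors below
$\mu$ is $\mu$-cc. The product of the remaining factors is $\mu^+$-complete. By
Easton's lemma, $\mu$ and $\mu^+$ remain regular cardinals. Hence $\nu$ remains a
regular limit cardinal. The factor $\Add(\mu^+,\lambda)$ adds $\lambda$ distinct
functions from $\mu^+$ to $2$ whose proper initial segments are in $V$. There are at
most $(2^\mu)^V<\nu$ such segments. By Lemma \ref{lem:tree}, $\alpha_M>\mu^+$. As $I$
is unbounded in $\nu$, we get $\alpha_M=\nu$.

It remains to see that $\alpha_J>\mu^+$ for $\mu\in I$, since
$\alpha_J\leq\alpha_M$. Work in the extension. Let $\Delta$ witness
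$\lambda\nrightarrow[\lambda]^2_{\mu^+,<\mu^+}$. The successor of a regular cardinal is
not J\'onsson (see \cite[\S8]{K}), so let $h$ witness
$\mu^+\nrightarrow[\mu^+]^{<\omega}_{\mu^+}$. List the finite subsets of $[\omega]^2$
as $\langle w_k:k<\omega\rangle$, each appearing infinitely often. If
$y=\{y_0<\cdots<y_{k-1}\}$ and $w_k\subseteq[k]^2$, color $y$ by
$h(\{\Delta(y_a,y_b):\{a,b\}\in w_k\})$. Given $A\in[\lambda]^\lambda$, each color is
$h(\Delta''F)$ for some finite $F\subseteq[A]^2$. Adding a suitable number of larger
elements of $A$ to $\bigcup F$ gives a set of this color.
\end{proof}

\begin{remark}
A limit of $\omega$ measurable cardinals has $\alpha_J=\aleph_1$. So for the cardinals
of Theorem \ref{thm:exist} the forcing above raises $\alpha_J$ to arbitrarily large
values below $\lambda$, as asked in \cite[Question 2.14]{GH2}.
\end{remark}

Lemma \ref{lem:tree} also replaces the partial square forcing in the proof of
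\cite[Theorem 2.12]{GH2}, so that no embedding has to be preserved.

\begin{theorem}
\label{thm:sc} Let $\kappa$ be hyperhuge and let $\mu<\kappa$ be supercompact. In some
generic extension $\mu$ is supercompact and $\alpha_M(\lambda)=\mu^+$ for a Magidor
cardinal $\lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:exist}, choose a Magidor cardinal $\lambda>\mu$ and an inaccessible
$\nu<\lambda$ above $\mu$ and $\alpha_M$. Force with Laver's preparation \cite{L},
which is $\aleph_1$-complete, has size $\mu$, and makes the supercompactness of $\mu$
indestructible under $\mu$-directed-closed forcing. Then force with
$\Col(\mu,{<}\nu)$ followed by $\Add(\mu,\lambda)$. The iteration is
$\aleph_1$-complete and $\nu$-cc. In the extension $\mu$ is supercompact and
$\nu=\mu^+$. Fact \ref{fact}$(b)$ gives $\alpha_M\leq\mu^+$. Since
$2^{<\mu}=\mu$ and $2^\mu\geq\lambda$, Lemma \ref{lem:tree} gives $\alpha_M>\mu$.
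\end{proof}

\section{Singular cardinals and their successors}

In the models of the previous section $\lambda$ is not a strong limit. We now consider
Magidor cardinals with $V_\lambda\models\ZFC$, and determine the possible values of
$\alpha_M$. We first force the values, and then show that there are no others.

The forcing argument follows the plan of \cite[Theorem 3.7]{GH2}. The next lemma
abstracts its upper bound, and the one after it is a form of
\cite[Theorem 2.4]{GH2}.

\begin{lemma}
\label{lem:upper} Assume that $\lambda$ is a strong limit, $R_\lambda(\tau,\sigma)$
holds, $|\mathbb P|<\lambda$ and $G\subseteq\mathbb P$ is generic. Suppose that every
countable set of ordinals in $V[G]$ is contained in some $x\in V$ with
$|x|^V\leq\tau$. Then $V[G]$ satisfies
$R_\lambda(\aleph_0,|\sigma|\cdot|\tau|^{\aleph_0})$.
\end{lemma}

\begin{proof}
Let $\dot c$ name a coloring $c:[\lambda]^{\lbd}\rightarrow\theta$ with
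$\theta<\lambda$. Work in $V$, and let $\mathcal N$ be the set of nice names for subsets
of $\tau^+$. For $x\in[\lambda]^{\tbd}$ let $e_x:\otp(x)\rightarrow x$ be the increasing
enumeration. Let $d(x)$ consist of $\otp(x)$ together with the set of triples
$(p,\dot a,\xi)\in\mathbb P\times\mathcal N\times\theta$ such that
\[
p\Vdash\text{``$\dot a$ is a countable subset of $\otp(x)$ and
$\dot c(e_x''\dot a)=\xi$''.}
\]
As $\lambda$ is a strong limit, $d$ has fewer than $\lambda$ values. Choose
$A\in[\lambda]^\lambda$ such that $d$ takes at most $\sigma$ values on $[A]^{\tbd}$.

In $V[G]$, let $s\in[A]^{\lbd}$. By the covering assumption, $s\subseteq x$ for some
$x\in([A]^{\tbd})^V$. The color $c(s)$ is determined by $G$, the value $d(x)$ and the
countable set $e_x^{-1}[s]\subseteq\otp(x)$. For each value of $d$ there are at most
$|\tau|^{\aleph_0}$ such sets.
\end{proof}

\begin{lemma}
\label{lem:lower} Assume that $|\mathbb P|<\lambda$, $G\subseteq\mathbb P$ is generic
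and $\lambda$ is Magidor in $V[G]$. If $\zeta<\lambda$ is regular and uncountable in
$V$ and has countable cofinality in $V[G]$, then $\alpha_M>|\zeta|$ in $V[G]$.
\end{lemma}

\begin{proof}
In $V$, fix an increasing cofinal sequence $\langle\beta^\eta_i:i<\zeta\rangle$ for each
$\eta<\lambda$ of cofinality $\zeta$. In $V[G]$, suppose that $s$ is a countable cofinal
subset of such an $\eta$, and let $f(s)$ be the least $i$ with
$\min(s)<\beta^\eta_i$. Let $f$ be $0$ elsewhere.

Any $A\in[\lambda]^\lambda$ is a union of at most $|\mathbb P|$ sets from $V$, so it
contains a bounded set $S\in V$ of order type $\zeta$. Let $\eta=\sup(S)$. Each member
of $S$ is the minimum of a countable cofinal subset of $S$. Hence $f''[S]^{\aleph_0}$
contains an unbounded subset of $\zeta$ which lies in $V$, and so it has size
$|\zeta|$. By Lemma \ref{lem:bounded} with $\theta=|\zeta|$, we must have
$|\zeta|^{\aleph_0}<\alpha_M$.
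\end{proof}

We use the following properties of Magidor forcing \cite{M} (see also
\cite[Section 5]{Gi}). Let $\mu$ be supercompact and $\tau\leq\delta<\mu$, with $\tau$
regular and uncountable. There is a $\mu^+$-cc forcing notion of size at most $2^\mu$
which preserves cardinals, adds no subsets of $\delta$, and adds a club
$C\subseteq\mu\setminus(\delta+1)$ of order type $\tau$ consisting of ground model
inaccessible cardinals. Every inaccessible cardinal in $\mu\setminus C$ remains
inaccessible. In particular, $\mu$ becomes a strong limit of cofinality $\tau$, and the
inaccessible cardinals below it still have order type $\mu$.

\begin{theorem}
\label{thm:values} Assume that $\kappa$ is hyperhuge, $0<\beta<\kappa$ and
$\cf(\beta)\neq\omega$. There are $\lambda<\kappa$ and $\mathbb P\in V_\lambda$ such that
$\mathbb P$ preserves $\aleph_1$ and forces that $\lambda$ is Magidor,
$V_\lambda\models\ZFC$ and $\alpha_M(\lambda)=\aleph_{\beta+1}$.
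\end{theorem}

\begin{proof}
Choose a supercompact $\mu$ with $\aleph_\beta<\mu<\kappa$. By Theorem \ref{thm:exist}
there are $\mu\leq\sigma<\lambda<\kappa$ such that $V_\lambda\prec V_\kappa$ and
$R_\lambda(\mu,\sigma)$ holds. Let $\tau=\cf(\beta)$ if $\aleph_\beta$ is singular, and
$\tau=\aleph_1$ otherwise. The forcing $\mathbb P$ has three stages.

First force with Laver's preparation for $\mu$, starting above $\aleph_\beta$, followed
by $\Col(\mu,\sigma)$. In the resulting model $W_1$, the cardinal $\mu$ is supercompact
and $|\sigma|=\mu$. Next apply Magidor forcing with $\mu,\tau$ and
$\delta=\aleph_\beta$. Call the resulting model $W_2$ and the generic club $C$. So far
no subsets of $\aleph_\beta$ have been added. In $W_2$ we have $\mu^{\aleph_0}=\mu$,
since $\mu$ is a strong limit of uncountable cofinality.

The third stage is $\aleph_1$-complete and makes $|\mu|=\aleph_\beta$. If
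$\aleph_\beta$ is regular, use $\Col(\aleph_\beta,\mu)$. Suppose that $\aleph_\beta$ is
singular. Write $\tau=\aleph_\gamma$ and $\beta=\gamma+\beta'$, so that $\beta'$ is a
limit ordinal of cofinality $\tau$. In $W_2$ choose an increasing continuous sequence
$\langle\mu_\xi:\xi<\beta'\rangle$, cofinal in $\mu$, such that $\mu_0=\tau$ and each
$\mu_{\xi+1}$ is inaccessible and greater than $\beta$. Force with the full support
product
\[
\prod_{\xi<\beta'}\Col(\mu_\xi^+,{<}\mu_{\xi+1}).
\]
It is $\tau^+$-complete. The product of the factors before the $\xi$-th has size at most
$2^{\mu_\xi}<\mu_{\xi+1}$. The $\xi$-th factor is $\mu_{\xi+1}$-cc, and the product of
the later factors is $\mu_{\xi+1}^+$-complete. By Easton's lemma every $\mu_{\xi+1}$ is
preserved. Hence each interval $[\mu_\xi,\mu_{\xi+1})$ contains one or two cardinals of
the extension. Since $\beta'$ is a limit ordinal, the cardinals in $[\tau,\mu)$ have
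order type $\beta'$. Thus $\mu=\aleph_{\gamma+\beta'}=\aleph_\beta$.

Let $V[G]$ be the final model. Since $\mathbb P\in V_\lambda$, we still have
$V_\lambda\models\ZFC$. We check the covering assumption of Lemma \ref{lem:upper}, as in
\cite[Claim 3.5]{GH2}. A countable set of ordinals $s\in V[G]$ belongs to $W_2$. By the
$\mu^+$-cc it is contained in a set of size $\mu$ from $W_1$. Enumerate this set in
$W_1$ in order type $\mu$. As $\cf(\mu)>\omega$ in $W_2$, a proper initial segment of
the enumeration contains $s$. This segment belongs to the Laver extension, because
$\Col(\mu,\sigma)$ is $\mu$-complete. So it is contained in a set of size at most $\mu$
from $V$.

In $V[G]$ we have $|\sigma|=|\mu|^{\aleph_0}=\aleph_\beta$. By Lemma \ref{lem:upper},
$\lambda$ is Magidor and $\alpha_M\leq\aleph_{\beta+1}$. The limit points $\zeta$ of $C$
of countable cofinality are regular in $V$ and unbounded in $\mu$. By Lemma
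\ref{lem:lower}, $\alpha_M>|\zeta|$ for each of them. In the regular case
$|\zeta|=\aleph_\beta$. In the singular case we get $\alpha_M\geq\aleph_\beta$, and
$\alpha_M$ is regular. In both cases $\alpha_M=\aleph_{\beta+1}$.
\end{proof}

We come to the converse. By \cite[Theorem 1.8]{GH1}, if $\theta<\alpha_M$ has
uncountable cofinality then $\theta^{\aleph_0}<\alpha_M$. So the conjecture of Garti and
Hayut can fail only if $\alpha_M=\mu^+$ with $\cf(\mu)=\omega$. The danger is that each
bounded part of a set may carry fewer than $\mu$ colors, while the whole set carries
$\mu$ colors. We use Replacement in $V_\lambda$ to obtain one bound for bounded sets of
all sizes, and then build a set of size $\lambda$ which respects this bound. Step 2
below is a local version of Tryba's reduction, which appears in
\cite[Lemma 2.1]{GH2}.

\begin{theorem}
\label{thm:worldly} Assume that $\lambda$ is Magidor and $V_\lambda\models\ZFC$. There is
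a cardinal $\sigma=\sigma^{\aleph_0}$ such that $\alpha_M=\sigma^+$ and
$R_\lambda(\aleph_0,\sigma)$ holds.
\end{theorem}

\begin{proof}
Note that $\lambda$ is a strong limit. In this proof all parameters are cardinals below
$\lambda$, and $\gamma\rightarrow[\rho]_{\theta,\leq\sigma}$ abbreviates
$\gamma\rightarrow[\rho]^{\leq\aleph_0}_{\theta,\leq\sigma}$. This relation is absolute
to $V_\lambda$, and so is its version with ${<}\sigma$. Let $\nu$ be the least cardinal
with $\nu^{\aleph_0}\geq\alpha_M$. Then $2^{\aleph_0}<\nu\leq\alpha_M$.

\medskip\noindent
\emph{Step 1. If $\theta\geq\nu$, then for every $\rho$ there is $\gamma<\lambda$ with
$\gamma\rightarrow[\rho]_{\theta,<\theta}$.}

Suppose not, and let $\langle\lambda_n:n<\omega\rangle$ be cofinal in $\lambda$. Choose
$f_n:[\lambda_n]^{\leq\aleph_0}\rightarrow\theta$ which takes $\theta$ values on
$[x]^{\leq\aleph_0}$ for every $x\in[\lambda_n]^\rho$. Extend each $f_n$ by $0$ and take
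$A$ from Lemma \ref{lem:bounded}. The first $\rho$ elements of $A$ lie in some
$\lambda_n$, and $f_n$ takes fewer than $\theta$ values on their countable subsets. This
is a contradiction.

\medskip\noindent
\emph{Step 2. For all $\theta,\rho$ there is $\gamma<\lambda$ with
$\gamma\rightarrow[\rho]_{\theta,<\nu}$.}

Use induction on $\theta$, the case $\theta<\nu$ being trivial. Let $\theta\geq\nu$. By
the induction hypothesis and Replacement in $V_\lambda$, there is a single
$\gamma_0<\lambda$ with $\gamma_0\rightarrow[\rho]_{\theta',<\nu}$ for all
$\theta'<\theta$. By Step 1 choose $\gamma<\lambda$ with
$\gamma\rightarrow[\gamma_0]_{\theta,<\theta}$. Applying the two relations in turn gives
$\gamma\rightarrow[\rho]_{\theta,<\nu}$.

\medskip\noindent
\emph{Step 3. There is an infinite $\sigma<\nu$ such that for all $\theta,\rho$ there is
$\gamma<\lambda$ with $\gamma\rightarrow[\rho]_{\theta,\leq\sigma}$.}

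Otherwise each $\sigma<\nu$ has a pair $\theta,\rho$ for which no $\gamma<\lambda$ works.
By Replacement in $V_\lambda$ and monotonicity, one pair $\theta,\rho<\lambda$ serves for
all $\sigma<\nu$. By Step 2 choose $\gamma<\lambda$ with
$\gamma\rightarrow[\rho]_{\theta^\nu,<\nu}$. For each $\sigma<\nu$ let $c_\sigma$ witness
$\gamma\nrightarrow[\rho]_{\theta,\leq\sigma}$. There are $x\in[\gamma]^\rho$ and
$\sigma_0<\nu$ such that $s\mapsto\langle c_\sigma(s):\sigma<\nu\rangle$ takes at most
$\sigma_0$ values on $[x]^{\leq\aleph_0}$. This contradicts the choice of
$c_{\sigma_0}$. Fix $\sigma$ as in this step for the rest of the proof.

\medskip\noindent
\emph{Step 4. For every infinite $\rho$ there are $\rho\leq\eta\leq\gamma<\lambda$ such
that}
\begin{enumerate}
\item[$(\aleph)$] $\gamma\rightarrow[\rho]_{2^\eta,\leq\sigma}$,
\item[$(\beth)$] $\lambda\rightarrow[\lambda]^{\lbd}_{2^{2^\gamma},\leq\eta}$.
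\end{enumerate}

By Step 3 and recursion in $V_\lambda$, there is an increasing sequence of cardinals
$\langle\delta_i:i<\omega_1\rangle$ with supremum $\delta<\lambda$ such that
$\delta_0\geq\max(\rho,\alpha_M)$, $\delta_{i+1}\geq2^{\delta_i}$ and
$\delta_{i+1}\rightarrow[\rho]_{2^{\delta_i},\leq\sigma}$. We claim that
$\lambda\rightarrow[\lambda]^{\lbd}_{\delta,\leq\delta_i}$ for some $i$. If not, choose a
counterexample $f_i$ for each $i<\omega_1$. Together these functions take $\delta$ values
on every $A\in[\lambda]^\lambda$. This contradicts Lemma \ref{lem:bounded}, as
$\cf(\delta)=\omega_1$. For $i$ as in the claim, let $\eta=\delta_i$ and
$\gamma=\delta_{i+1}$, and note that $2^{2^\gamma}<\delta$.

\medskip\noindent
\emph{Step 5. $R_\lambda(\aleph_0,\sigma)$ holds.}

Let $c:[\lambda]^{\lbd}\rightarrow\theta$ with $\theta$ infinite. Choose
$\rho_n\leq\eta_n\leq\gamma_n$ as in Step 4, so that $\rho_0\geq\theta$,
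$\rho_{n+1}>\gamma_n$ and $\sup_n\rho_n=\lambda$. We define a decreasing sequence of sets
$A_n\in[\lambda]^\lambda$, starting with $A_0=\lambda$. Let $B_n$ consist of the first
$\gamma_n$ elements of $A_n$, and let $D_n=\bigcup_{m<n}B_m$. For $t\in[\lambda]^{\lbd}$
put
\[
\tp_n(t)=\langle c(s\cup t):s\in[D_n]^{\leq\aleph_0}\rangle,
\qquad
Y_n=\{\tp_n(t):t\in[A_n]^{\lbd}\}.
\]
Thus $|Y_0|\leq\theta$. Once $A_n$ is chosen, $\tp_{n+1}$ is defined and has at most
$2^{2^{\gamma_n}}$ values. Apply $(\beth)$ along the increasing enumeration of
$A_n\setminus B_n$, and choose $A_{n+1}\in[A_n\setminus B_n]^\lambda$ so that
$|Y_{n+1}|\leq\eta_n$.

For $u\in[B_n]^{\leq\aleph_0}$ define a function $d_n(u)$ on $Y_{n+1}$ by
\[
d_n(u)(y)=\langle y(s\cup u):s\in[D_n]^{\leq\aleph_0}\rangle.
\]
For $t\in[A_{n+1}]^{\lbd}$ we have
\begin{equation}
\label{eq:type}
d_n(u)(\tp_{n+1}(t))=\tp_n(u\cup t).
\end{equation}
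Since $u\cup t\subseteq A_n$, this shows that $d_n(u)$ maps $Y_{n+1}$ into $Y_n$. Both
sets have size at most $\eta_n$, so $d_n$ has at most $2^{\eta_n}$ values. By $(\aleph)$
there is $x_n\in[B_n]^{\rho_n}$ such that $d_n$ takes at most $\sigma$ values on
$[x_n]^{\leq\aleph_0}$.

Let $A=\bigcup_n x_n$, so $|A|=\lambda$. Since $\min(B_{n+1})\geq\gamma_n$, each
$s\in[A]^{\lbd}$ has the form $s_0\cup\cdots\cup s_n$ with $s_m\subseteq x_m$. By
\eqref{eq:type},
\[
\tp_0(s)=\bigl(d_0(s_0)\circ\cdots\circ d_n(s_n)\bigr)(\tp_{n+1}(\emptyset)).
\]
The right side takes at most $\sigma$ values as $n$ and $s$ vary, and
$c(s)=\tp_0(s)(\emptyset)$. Hence $c$ takes at most $\sigma$ values on $[A]^{\lbd}$.

\medskip
By Step 5 we have $\alpha_M\leq\sigma^+\leq\nu\leq\alpha_M$, so $\alpha_M=\sigma^+$.
Since $\sigma<\nu$, also $\sigma^{\aleph_0}<\alpha_M$. Therefore
$\sigma^{\aleph_0}=\sigma$.
\end{proof}

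\begin{corollary}
\label{cor:conj} Assume that $\lambda$ is I3, or more generally that $\lambda$ is Magidor
and $V_\lambda\models\ZFC$.
\begin{enumerate}
\item[$(a)$] $\alpha_M=\aleph_{\beta+1}$ for some $\beta>0$ with $\cf(\beta)\neq\omega$.
\item[$(b)$] If $\theta<\alpha_M$ then $\theta^{\aleph_0}<\alpha_M$.
\item[$(c)$] $\alpha_M$ is not ${\rm tcf}(\prod_{n<\omega}\mu_n,J^{\rm bd}_\omega)$ for any
increasing sequence of regular cardinals $\langle\mu_n:n<\omega\rangle$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts $(a)$ and $(b)$ follow from $\alpha_M=\sigma^+$ and $\sigma^{\aleph_0}=\sigma$. The
true cofinality in $(c)$ lies in $(\mu,\mu^{\aleph_0}]$, where $\mu=\sup_n\mu_n$. So $(c)$
follows from $(b)$.
\end{proof}

For these cardinals, part $(b)$ is Conjecture 3.1 of \cite{GH2} and part $(c)$ answers
Question 3.8 of \cite{GH2} negatively. In particular, no forcing which preserves I1 at
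$\lambda$ can produce a counterexample at $\lambda$. Theorem \ref{thm:limit} shows that
$(a)$ may fail when $V_\lambda\not\models\ZFC$. We do not know whether $(b)$ may fail as
well.

\begin{question}
Is it consistent that $\lambda$ is Magidor, $V_\lambda\not\models\ZFC$, and $\alpha_M$ is
the successor of a singular cardinal of countable cofinality?
\end{question}

\begin{thebibliography}{99}

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On a problem of B. J\'onsson},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{14} (1966), 19--23.

\bibitem{G} S. Garti, \emph{J\'onsson cardinals, Magidor cardinals, and the number of
omitted colors}, preprint (2026), arXiv:2610.34189.

\bibitem{GH1} S. Garti and Y. Hayut, \emph{Magidor cardinals},
J. Math. Soc. Japan \textbf{70} (2018), 1--23.

\bibitem{GH2} S. Garti and Y. Hayut, \emph{The first omitting cardinal for Magidority},
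Math. Log. Q. \textbf{65} (2019), 95--104.

\bibitem{GHS} S. Garti, Y. Hayut and S. Shelah, \emph{On the verge of inconsistency:
Magidor cardinals and Magidor filters}, Israel J. Math. \textbf{220} (2017), 89--102.

\bibitem{Gi} M. Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory,
Springer, 2010, 1351--1447.

\bibitem{K} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{L} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under
$\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{M} M. Magidor, \emph{Changing cofinality of cardinals},
Fund. Math. \textbf{99} (1978), 61--71.

\bibitem{P} K. Prikry, \emph{Changing measurable into accessible cardinals},
Dissertationes Math. \textbf{68} (1970).

\bibitem{Sh} M. Shioya, \emph{Infinitary J\'onsson functions and elementary embeddings},
Arch. Math. Logic \textbf{33} (1994), 81--86.

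\bibitem{U} T. Usuba, \emph{The downward directed grounds hypothesis and very large
cardinals}, J. Math. Log. \textbf{17} (2017), 1750009.

\end{thebibliography}

\end{document}
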